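\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\uh}{u^{\rm h}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\eqdefa}{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\let\lam=\lambda
\let\e=\varepsilon
\let\p=\partial

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorem with one component]
{A Liouville theorem for the 3-D steady Navier-Stokes system with one decaying component}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chemin and Zhang obtained estimates uniform in the vertical variable by combining a maximum principle with Wiegner's splitting of the horizontal frequencies. We prove an estimate with the same uniformity for steady Navier-Stokes flows in $\R^3$ which have finite Dirichlet integral and tend to zero at infinity. It bounds the horizontal sections of the level sets of the pressure in terms of the vertical velocity. We deduce that the flow is zero if a single component of the velocity belongs to $L^s$ with $s\leq (7+\sqrt{65})/4\approx 3.766$, or is $O(|x|^{-\beta})$ with $\beta>(7-\sqrt{17})/4\approx 0.719$. The best previous one-component condition known to us is $L^{3/2,\infty}$.
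\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the steady incompressible Navier-Stokes system
\begin{equation*}
{\rm (SNS)}\qquad\left\{\begin{array}{l}
u\cdot\nabla u-\Delta u=-\nabla p,\qquad x\in\R^3,\\
\dive u=0.
\end{array}\right.
\end{equation*}
We write $x=(\xh,z)\in\R^2\times\R$, $u=(\uh,u^3)$, $\nh=(\p_1,\p_2)$ and $\omega=\curl u$. A {\it D-solution} is a smooth solution of (SNS) such that
$$
D\eqdefa\int_{\R^3}|\nabla u|^2\,dx<\infty\andf \lim_{|x|\to\infty}u(x)=0 .
$$
Its pressure has a finite limit at infinity (\cite{Galdi}, Theorem X.5.1), and we normalize this limit to be $0$.

Solutions with finite Dirichlet integral are those given by Leray's construction \cite{Leray}. The Liouville problem asks whether every D-solution is zero. It is open, and the basic partial answer is due to Galdi (\cite{Galdi}, Theorem X.9.5).

\begin{thm}\label{galdi}
{\sl A D-solution which belongs to $L^{\frac92}(\R^3)$ is zero.}
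\end{thm}

This covers the decay $|u(x)|\leq C|x|^{-\beta}$ for $\beta>2/3$. Refinements and variants can be found in \cite{Chae14,CW16,Seregin,KTW,Chae21,Chae23,Wu}, and axisymmetric flows without swirl are treated in \cite{KPR}.

For the evolution problem, much work has gone into regularity criteria which involve only one component of the velocity (see \cite{CZ16,CW21,WWZ}). The steady counterpart is to ask how much of Theorem \ref{galdi} survives when only $u^3$ is assumed to decay. The closest result is the recent preprint of Liu and Luo \cite{LiuLuo}. Their hypothesis is $L^{4,\infty}$ for two components, or $L^{\frac32,\infty}$ for a single one. The latter corresponds to the decay $|x|^{-2}$, which is far from Galdi's rate and even from the scale invariant rate $|x|^{-1}$.

\medbreak
Let us explain where the loss comes from. The head pressure $Q=\frac12|u|^2+p$ satisfies, for every test function $\phi$,
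\begin{equation}\label{flux}
\int_{\R^3}|\omega|^2\phi\,dx=\int_{\R^3}Q\,\Delta\phi\,dx+\int_{\R^3}Q\,u\cdot\nabla\phi\,dx .
\end{equation}
Theorem \ref{galdi} follows by letting $\phi$ cut off a large ball. If $\phi$ cuts off a very flat cylinder instead, the main term on the right is the flux of $Qu^3$ through the top and the bottom. The Dirichlet integral puts $Q$ in $L^3$, and H\"older's inequality then asks for $u^3$ in $L^{\frac32}$. To do better, one has to show that decay of $u^3$ forces extra decay of $Q$ on {\it every} horizontal plane.

An estimate of this kind, uniform with respect to the height, is what Chemin and Zhang prove in \cite{CZ15} for a singular perturbation of the two dimensional Navier-Stokes system. They follow horizontal norms as functions of $z$ and control the supremum in $z$ by a maximum principle. They then improve a rough bound by Wiegner's method \cite{Wiegner}, splitting the horizontal frequencies at a threshold which depends on time but not on $z$.

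Like them, we seek a bound uniform in $z$, here for each level $\lam$ of the pressure. Let us set
$$
P\eqdefa -p\andf A(\lam)\eqdefa\sup_{z\in\R}\,\bigl|\{\xh\in\R^2\,/\ P(\xh,z)>\lam\}\bigr|\quad\hbox{for }\lam>0 .
$$
Throughout the paper, the constants $C$ may depend on the solution and on the exponents, but not on levels, lengths or heights. Our main estimate is the following.

\begin{thm}\label{sections}
{\sl Let $u$ be a D-solution.

{\rm (i)} If $u^3$ belongs to $L^s(\R^3)$ with $\frac{10}3\leq s\leq 6$, then
\begin{equation}\label{weakm}
\forall\lam>0,\quad A(\lam)\leq C\lam^{-m}
\end{equation}
with $m=\dfrac{3s-2}{s+2}$.

{\rm (ii)} If $|u^3(x)|\leq C|x|^{-\beta}$ with $\frac12<\beta\leq\frac56$, then \eqref{weakm} holds with $m=\dfrac4{1+2\beta}$. Moreover, if $\frac12<\theta<\frac1{3-2\beta}$, then
\begin{equation}\label{average}
\int_{|\xh|\leq\rho}P(\xh,z)\,d\xh\leq C\rho^{2-2\theta}\quad\hbox{whenever}\quad\rho\geq\max(1,|z|).
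\end{equation}
}
\end{thm}

\begin{rmk}
We shall see that $|u|^2\leq 2P$. Thus \eqref{weakm} bounds all three components of $u$ in $L^{2m,\infty}(\R^2)$, uniformly in $z$. With no assumption on $u^3$, the method gives $m=2$.
\end{rmk}

The proof plays two facts against each other. By the third equation of (SNS), the area of a section of $\{P>\lam\}$ can change with $z$ only through $u^3$ or through the viscosity. Hence a wide level set must also be tall. This is shown in the second section, together with the maximum principle. On the other hand, the Dirichlet integral bounds the volume of a level set by the area of its largest section divided by $\lam$, so it cannot be too tall. This comes from the frequency splitting, and it is the subject of the third section.

In the fourth section we deduce the following Liouville theorem.

\begin{thm}\label{liouville}
{\sl Let $u$ be a D-solution and let $e$ be a unit vector of $\R^3$. Then $u$ is zero under either of the following conditions:

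{\rm (a)} $u\cdot e$ belongs to $L^s(\R^3)$ for some $s$ with $1\leq s\leq s_*\eqdefa\dfrac{7+\sqrt{65}}4$;

{\rm (b)} $|u(x)\cdot e|\leq C|x|^{-\beta}$ for some $\beta>\beta_*\eqdefa\dfrac{7-\sqrt{17}}4$.
}
\end{thm}

The proof uses \eqref{flux} on a flat cylinder whose height is a suitable power of its radius.

Since $u$ is bounded, (a) holds as soon as $u\cdot e$ is in $L^{s,\infty}$ for some $s<s_*$. It therefore contains the one-component result of \cite{LiuLuo}, as well as the scale invariant class $L^{3,\infty}$. Condition (b) allows the decay $|x|^{-\frac34}$, which is the rate of the two-component class $L^{4,\infty}$.

We do not solve the Liouville problem itself, and we do not reach Galdi's exponents. The one-component question remains open for $s_*<s\leq\frac92$ and for $\frac23<\beta\leq\beta_*$.

\section{Maximum principle and level sets of the pressure}

From now on, $u$ is a D-solution. Taking the divergence of (SNS) gives
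\begin{equation}\label{poisson}
\Delta P=\sum_{j,k}\p_ju^k\,\p_ku^j=|\nabla u|^2-|\omega|^2,\quad\hbox{so that}\quad|\Delta P|\leq|\nabla u|^2 .
\end{equation}
Taking the scalar product of (SNS) with $u$ gives $u\cdot\nabla Q=u\cdot\Delta u$. Together with \eqref{poisson}, this yields
$$
\Delta Q-u\cdot\nabla Q=|\omega|^2,
$$
of which \eqref{flux} is the weak form. As $Q$ tends to $0$ at infinity, the maximum principle on large balls shows that $Q\leq0$. Since $Q=\frac12|u|^2-P$, we get
\begin{equation}\label{maxprinc}
|u|^2\leq2P\andf|Q|\leq P .
\end{equation}
This use of the head pressure is classical; see \cite{GW} in the plane and \cite{Chae14,Chae21} in $\R^3$.

We next truncate the pressure, as in Stampacchia's method \cite{Stampacchia}. For $\lam>0$, let
$$
T_\lam\eqdefa\min\bigl((P-\lam)_+,\lam\bigr),\quad E_\lam\eqdefa\{\lam<P<2\lam\}\andf V(\lam)\eqdefa\bigl|\{P>\lam\}\bigr| .
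$$
The function $T_\lam$ is Lipschitz, and it has compact support because $P$ tends to $0$ at infinity. Multiplying \eqref{poisson} by $T_\lam$, we obtain
\begin{equation}\label{energy}
\int_{\R^3}|\nabla T_\lam|^2dx=\int_{E_\lam}|\nabla P|^2dx=-\int_{\R^3}T_\lam\,\Delta P\,dx\leq D\lam .
\end{equation}
As $T_\lam=\lam$ on $\{P>2\lam\}$, the embedding of $\dot H^1(\R^3)$ into $L^6(\R^3)$ implies that
\begin{equation}\label{roughV}
V(\lam)\leq C\lam^{-3}.
\end{equation}

We now turn to the third equation of (SNS). The divergence free condition gives
$$
u\cdot\nabla u^3=\dive_{\rm h}(u^3\uh)+\p_3(u^3)^2\andf\Delta u^3=\dive_{\rm h}(\nh u^3-\p_3\uh).
$$
That equation therefore reads
\begin{equation}\label{third}
\p_3P=\dive_{\rm h}\bigl(u^3\uh-\nh u^3+\p_3\uh\bigr)+\p_3(u^3)^2 .
\end{equation}
Each nonlinear term contains $u^3$, and the viscous term is a horizontal divergence. This leads to the following lemma.

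\begin{lem}\label{area}
{\sl For every $\lam>0$, we have
$$
A(2\lam)\leq C\lam^{-1}\|u^3\|_{L^2(E_\lam)}+C\lam^{-\frac32}.
$$}
\end{lem}

\begin{proof}
Let $f:\R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. The function
$$
a(z)\eqdefa\int_{\R^2}f\bigl(P(\xh,z)/\lam\bigr)\,d\xh
$$
is smooth and compactly supported. Hence $A(2\lam)\leq\sup a\leq\|a'\|_{L^1(\R)}$. By \eqref{third} and an integration by parts in $\xh$,
\begin{align*}
a'(z)={}&-\frac1{\lam^2}\int_{\R^2}f''(P/\lam)\,\nh P\cdot\bigl(u^3\uh-\nh u^3+\p_3\uh\bigr)\,d\xh\\
&+\frac2\lam\int_{\R^2}f'(P/\lam)\,u^3\,\p_3u^3\,d\xh .
\end{align*}
Both integrands vanish outside $E_\lam$, and on $E_\lam$ we have $|u|\leq2\lam^{\frac12}$ by \eqref{maxprinc}. We integrate in $z$ and use the Cauchy-Schwarz inequality and \eqref{energy}. This gives
$$
\|a'\|_{L^1}\leq\frac C{\lam^2}(D\lam)^{\frac12}\Bigl(\lam^{\frac12}\|u^3\|_{L^2(E_\lam)}+D^{\frac12}\Bigr)+\frac C\lam\,D^{\frac12}\|u^3\|_{L^2(E_\lam)},
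$$
which is the lemma.
\end{proof}

By \eqref{maxprinc} and \eqref{roughV}, we always have $\|u^3\|_{L^2(E_\lam)}^2\leq4\lam V(\lam)\leq C\lam^{-2}$. Moreover, $A(\lam)=0$ for $\lam\geq\sup P$. Lemma \ref{area} thus provides the rough bound
\begin{equation}\label{roughA}
\forall\lam>0,\quad A(\lam)\leq C\lam^{-2}.
\end{equation}

\section{Wiegner's method on horizontal sections}

The splitting method of Schonbek \cite{Schonbek} and Wiegner \cite{Wiegner} bounds the high frequencies by the dissipation and the low frequencies by an $L^1$ norm. For a function with small support, the low frequencies can be absorbed. The outcome is the following classical inequality of Faber-Krahn type, whose proof goes back to Nash \cite{Nash}.

\begin{lem}\label{split}
{\sl Let $q$ be in $[2,\infty[$. If $a\in H^1(\R^2)$ vanishes outside a set of measure at most $A$, then
$$
\|a\|_{L^q(\R^2)}\leq C_qA^{\frac1q}\|\nh a\|_{L^2(\R^2)} .
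$$}
\end{lem}

\begin{proof}
Let $g>0$, and let $q'$ be the conjugate exponent of $q$. Since
$$
\|\widehat a\|_{L^\infty}\leq\|a\|_{L^1}\leq A^{\frac1{q'}}\|a\|_{L^q},
$$
we have
$$
\|\widehat a\|_{L^{q'}(|\xi|\leq g)}\leq(\pi g^2A)^{\frac1{q'}}\|a\|_{L^q}.
$$
If $\frac1r=\frac12-\frac1q$, then $r>2$, and H\"older's inequality gives
$$
\|\widehat a\|_{L^{q'}(|\xi|>g)}\leq\bigl\||\xi|^{-1}\bigr\|_{L^r(|\xi|>g)}\bigl\||\xi|\,\widehat a\bigr\|_{L^2}\leq C_q\,g^{-\frac2q}\|\nh a\|_{L^2}.
$$
By the Hausdorff-Young inequality, $\|a\|_{L^q}$ is at most a constant times the sum of these two quantities. We conclude by choosing $g^2=c_q/A$ with $c_q$ small.
\end{proof}

We apply this to $T_\lam(\cdot,z)$. The threshold $g$ is then of order $A(\lam)^{-\frac12}$, and it is the same at every height.

\begin{col}\label{volume}
{\sl For every $\lam>0$, we have
\begin{equation}\label{VA}
V(2\lam)\leq C\lam^{-1}A(\lam).
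\end{equation}
Moreover, for $0<\e\leq2$ and $\rho\geq1$,
\begin{equation}\label{cylinder}
\int_\R\int_{|\xh|\leq2\rho}\bigl(P-2\rho^{-2}\bigr)_+\,d\xh\,dz\leq C_\e\,\rho^{2+\e}.
\end{equation}}
\end{col}

\begin{proof}
Lemma \ref{split} and \eqref{energy} give
$$
\int_\R\|T_\lam(\cdot,z)\|_{L^q(\R^2)}^2\,dz\leq C_qA(\lam)^{\frac2q}D\lam .
$$
As $T_\lam=\lam$ on $\{P>2\lam\}$, the case $q=2$ is \eqref{VA}.

Now take $q=4/\e$. By H\"older's inequality on the disc $\{|\xh|\leq2\rho\}$ and by \eqref{roughA},
$$
\bigl|\{P>2\lam\}\cap\{|\xh|\leq2\rho\}\bigr|\leq C_\e\,\lam^{-1}\rho^{2-\e}A(\lam)^{\frac\e2}\leq C_\e\,\rho^{2-\e}\lam^{-1-\e}.
$$
The left hand side of \eqref{cylinder} is twice the integral of this measure over $\lam\geq\rho^{-2}$. This proves \eqref{cylinder}.
\end{proof}

The next lemma turns the rough bound \eqref{roughA} into a better one.

\begin{lem}\label{iteration}
{\sl Let $\kappa\in\,]0,1[$ and $\alpha>0$ be such that $m\eqdefa\frac\alpha{1-\kappa}\geq\frac32$. Assume that
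$$
\forall\lam>0,\quad A(4\lam)\leq C\lam^{-\alpha}A(\lam)^\kappa+C\lam^{-\frac32}.
$$
Then \eqref{weakm} holds.}
\end{lem}

\begin{proof}
Let $b(\lam)\eqdefa1+\lam^mA(\lam)$. We have $m-\alpha=m\kappa$ and $m\geq\frac32$, and $A$ vanishes for $\lam\geq\sup P$. Hence there is a constant $C_1\geq1$ such that $b(4\lam)\leq C_1b(\lam)^\kappa$ for all $\lam>0$. By induction,
$$
b(\lam)\leq C_1^{\frac1{1-\kappa}}\,b(4^{-n}\lam)^{\kappa^n}\quad\hbox{for every }n\geq1 .
$$
For fixed $\lam$, \eqref{roughA} gives $b(4^{-n}\lam)=O(16^n)$. The last factor therefore tends to $1$ as $n$ tends to infinity, and $b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
In case (i), H\"older's inequality and \eqref{VA} give
$$
\|u^3\|_{L^2(E_{2\lam})}\leq\|u^3\|_{L^s}V(2\lam)^{\frac12-\frac1s}\leq C\bigl(\lam^{-1}A(\lam)\bigr)^{\frac12-\frac1s}.
$$
By Lemma \ref{area} at the level $2\lam$, the hypothesis of Lemma \ref{iteration} holds with $\alpha=\frac32-\frac1s$ and $\kappa=\frac12-\frac1s$. Then $m=\frac{3s-2}{s+2}$, which is at least $\frac32$ because $s\geq\frac{10}3$. This proves (i).

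In case (ii), we have $|u^3|^2\leq C(|\xh|+|z|)^{-2\beta}$, and this majorant decreases with $|\xh|$. Its integral over a section of $\{P>\lam\}$ is thus at most its integral over the centered disc of area $A(\lam)$. As $\beta>\frac12$, integrating in $z$ gives
$$
\|u^3\|^2_{L^2(\{P>\lam\})}\leq C\int_{\pi|\xh|^2\leq A(\lam)}|\xh|^{1-2\beta}\,d\xh\leq CA(\lam)^{\frac32-\beta}.
$$
By Lemma \ref{area}, the hypothesis of Lemma \ref{iteration} holds with $\alpha=1$ and $\kappa=\frac34-\frac\beta2$. Then $m=\frac4{1+2\beta}$, which is at least $\frac32$ because $\beta\leq\frac56$.

It remains to prove \eqref{average}. Here we test \eqref{third} against a fixed weight, instead of a function of $P$. Let $\chi$ be a smooth function from $\R^2$ to $[0,1]$, equal to $1$ on the unit disc and supported in the disc of radius $2$. For $\rho\geq1$, set $w(\xh)\eqdefa\chi^2(\xh/\rho)$, so that
$$
|\nh w|\leq C\rho^{-1}w^{\frac12}\andf|\Delta_{\rm h}w|\leq C\rho^{-2}.
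$$
Let us define
$$
M(z)\eqdefa\frac1{\rho^2}\int_{\R^2}wP\,d\xh\andf
N(z)\eqdefa M(z)+\frac1{\rho^2}\int_{\R^2}\bigl(\nh w\cdot\uh-w\,(u^3)^2\bigr)d\xh .
$$
Equation \eqref{third} gives
$$
N'(z)=-\frac1{\rho^2}\int_{\R^2}u^3\bigl(\nh w\cdot\uh+\Delta_{\rm h}w\bigr)\,d\xh .
$$
By \eqref{maxprinc}, and by the hypothesis on $u^3$ with $\beta<1$, we have
$$
\frac1{\rho^2}\int_{\R^2}w|u|^2d\xh\leq2M(z)\andf\frac1{\rho^2}\int_{|\xh|\leq2\rho}|u^3|^2d\xh\leq C(\rho+|z|)^{-2\beta}.
$$
The Cauchy-Schwarz inequality then yields
\begin{equation}\label{NM}
\begin{split}
|N(z)-M(z)|&\leq C\rho^{-1}M(z)^{\frac12}+C\rho^{-2\beta},\\
|N'(z)|&\leq C\bigl(\rho^{-1}M(z)^{\frac12}+\rho^{-2}\bigr)(\rho+|z|)^{-\beta}.
\end{split}
\end{equation}

Since $\theta(3-2\beta)<1$, we can fix $\e\in\,]0,2]$ such that $(2\theta+\e)(1-\beta)\leq1-\theta$. Let $h\eqdefa\rho^{2\theta+\e}$. Then $h\geq\rho$ and
$$
\int_{-h}^h(\rho+|z|)^{-\beta}dz\leq Ch^{1-\beta}\leq C\rho^{1-\theta}.
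$$
By \eqref{cylinder}, the mean value of $M$ on $[-h,h]$ is at most $C\rho^{-2}+C\rho^\e h^{-1}$. Hence there is $z_0$ in $[-h,h]$ with $M(z_0)\leq C\rho^{-2\theta}$.

Let $\overline M$ be the maximum of $M$ on $[-h,h]$. We integrate $N'$ from $z_0$ to a point where this maximum is attained. By \eqref{NM},
$$
\overline M\leq C\rho^{-2\theta}+C\bigl(\rho^{-1}\overline M^{\frac12}+\rho^{-2}\bigr)\rho^{1-\theta}+C\rho^{-1}\overline M^{\frac12}+C\rho^{-2\beta}.
$$
We have $\theta<\frac1{3-2\beta}<\beta<1$. The right hand side is therefore at most $C\rho^{-2\theta}+C\rho^{-\theta}\overline M^{\frac12}$. Thus $\overline M\leq C\rho^{-2\theta}$, and \eqref{average} follows.
\end{proof}

\section{The Liouville theorem with one component}

We first write \eqref{flux} on a flat cylinder. For $1\leq H\leq\Lambda$, let
\begin{align*}
I_1&\eqdefa\frac1H\,\sup_{|z|\leq2H}\int_{|\xh|\leq2\Lambda}P\,d\xh,\\
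I_2&\eqdefa\frac H\Lambda\,\sup_{|z|\leq2H}\int_{|\xh|\leq2\Lambda}P^{\frac32}\,d\xh,\\
I_3&\eqdefa\frac1H\int_{H\leq|z|\leq2H}\int_{|\xh|\leq2\Lambda}P\,|u^3|\,d\xh\,dz .
\end{align*}
These terms bound, respectively, the viscous flux, the flux through the side, and the flux through the top and the bottom.

\begin{lem}\label{flat}
{\sl For $1\leq H\leq\Lambda$, we have
$$
\int_{|z|\leq H}\int_{|\xh|\leq\Lambda}|\omega|^2\,d\xh\,dz\leq C\,(I_1+I_2+I_3).
$$}
\end{lem}

\begin{proof}
Let $\chi$ be as in the previous section. Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We apply \eqref{flux} to $\phi(x)=\chi(\xh/\Lambda)\,\eta(z/H)$. This function satisfies
$$
|\Delta\phi|\leq CH^{-2},\quad|\nh\phi|\leq C\Lambda^{-1}\andf|\p_3\phi|\leq CH^{-1},
$$
and $\p_3\phi$ vanishes for $|z|\leq H$. By \eqref{maxprinc}, we have $|Q|\leq P$ and $|Q||\uh|\leq\sqrt2\,P^{\frac32}$. The lemma follows.
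\end{proof}

We shall also use a standard consequence of \eqref{weakm}. For $1\leq r<m$ and every $z$,
\begin{equation}\label{kolmo}
\int_{|\xh|\leq2\Lambda}P^r\,d\xh\leq r\int_0^\infty\lam^{r-1}\min\bigl(4\pi\Lambda^2,C\lam^{-m}\bigr)\,d\lam\leq C\Lambda^{2-\frac{2r}m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{liouville}]
After a rotation, we may assume that $u\cdot e=u^3$. It is enough to prove that $\omega=0$, since $u$ is then harmonic and tends to $0$ at infinity.

\smallskip
{\it Case} (a). As $u$ is bounded, we may assume that $s=s_*$. This is the positive root of $2s^2-7s-2$, and it lies in $]\frac{10}3,4[$. By Theorem \ref{sections}, the bound \eqref{weakm} holds with
$$
m=\frac{3s-2}{s+2}\in\Bigl]\frac32,\frac53\Bigr[ .
$$
The conjugate exponent $s'$ of $s$ is less than $\frac32$. We may therefore use \eqref{kolmo} with $r=1$, $r=\frac32$ and $r=s'$. Together with H\"older's inequality for $I_3$, this gives
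$$
I_1\leq CH^{-1}\Lambda^{2-\frac2m},\qquad I_2\leq CH\Lambda^{1-\frac3m}
$$
and
$$
I_3\leq CH^{-\frac1s}\Lambda^{2-\frac2s-\frac2m}\|u^3\|_{L^s(\{|z|\geq H\})}.
$$

Fix $\delta\in\,]0,1[$ and take $H=\delta\Lambda^{\frac3m-1}$. Then $H$ tends to infinity with $\Lambda$, and $1\leq H\leq\Lambda$ for large $\Lambda$. The power of $\Lambda$ in the bound for $I_3$ becomes
$$
2-\frac1s-\frac{2s+3}{ms}=\frac{2\,(2s^2-7s-2)}{s\,(3s-2)}=0 .
$$
We obtain
$$
I_1+I_2+I_3\leq C\delta^{-1}\Lambda^{3-\frac5m}+C\delta+C\delta^{-\frac1s}\|u^3\|_{L^s(\{|z|\geq H\})},
$$
where $C$ does not depend on $\delta$ or $\Lambda$. As $\Lambda$ tends to infinity, the first term tends to $0$ because $m<\frac53$, and the last one because $u^3$ is in $L^s$. Lemma \ref{flat} gives $\|\omega\|_{L^2}^2\leq C\delta$. Since $\delta$ is arbitrary, $\omega=0$.

\smallskip
{\it Case} (b). As $u$ is bounded, we may decrease $\beta$ and assume that $\beta_*<\beta<\frac34$. The number $\beta_*$ is the smaller root of $2\beta^2-7\beta+4$, so this polynomial is negative at $\beta$. Equivalently, $1-\frac\beta2<\frac1{3-2\beta}$. Let us fix $\theta$ such that
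$$
1-\frac\beta2<\theta<\frac1{3-2\beta}\,\cdotp
$$
Then $\theta>\frac12$ and $2-2\theta<\beta<\frac34$. By Theorem \ref{sections}, we have \eqref{average}, and also \eqref{weakm} with $m=\frac4{1+2\beta}>\frac32$.

Take $H=\Lambda^{\frac34}$ with $\Lambda\geq1$. From \eqref{average} with $\rho=2\Lambda$, and from \eqref{kolmo} with $r=\frac32$, we get
$$
I_1\leq C\Lambda^{2-2\theta-\frac34}\andf I_2\leq C\Lambda^{-\frac14}\Lambda^{2-\frac3m}=C\Lambda^{1-\frac{3\beta}2}.
$$
To bound $I_3$, we use that $|u^3|\leq C(|\xh|+H)^{-\beta}$ for $|z|\geq H$. We cut the plane along the circles of radii $2^jH$, $j\geq1$, and apply \eqref{average} with $\rho=2^jH$. This gives
$$
I_3\leq C\sum_{j\geq1}(2^jH)^{2-2\theta-\beta}\leq CH^{2-2\theta-\beta}.
$$
The three exponents are negative; for $I_2$, this holds because $\beta>\beta_*>\frac23$. Letting $\Lambda$ tend to infinity in Lemma \ref{flat}, we conclude that $\omega=0$.
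\end{proof}

\end{document}
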